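\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\de}{\mathrm{d}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bbm}{\bm{m}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bu}{\bm{u}}
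\newcommand{\bY}{\bm{Y}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bH}{\bm{H}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\ones}{\bm{1}}
\newcommand{\XB}{\widehat{\bm{X}}_{\mathrm{Bayes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title{The TAP landscape of $\mathbb{Z}_2$ synchronization\\ below the paramagnetic level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Thouless--Anderson--Palmer (TAP) free energy of $\mathbb{Z}_2$ synchronization at an arbitrary signal strength $\lambda>1$, that is, in the whole regime where estimation is possible. We prove that, with high probability, it has exactly two nonzero critical points whose value does not exceed its value at the origin. They differ by a sign, they are the global minimizers, and they compute the Bayes posterior mean. The energy threshold is optimal. Fan, Mei and Montanari obtained a result of this type for large $\lambda$ and a lower threshold. For general $\lambda>1$, even the Bayes optimality of the global minimizer was known only under a numerical conjecture of Celentano, Fan and Mei. As a consequence, natural gradient descent from a spectral initialization converges to the global minimizer for every $\lambda>1$. The proof is a global analysis of a Kac--Rice bound, viewed as a functional of the distribution of the local fields.
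\end{abstract}

\section{Introduction and main results}

Variational inference replaces the computation of a posterior mean by the minimization of a free energy. In high dimensions the appropriate free energy is often non-convex, and two questions arise. Is its global minimizer the right estimator? Can a descent method be stopped by some other critical point? We study both questions in a basic model.

In $\mathbb{Z}_2$ synchronization, a vector $\bx$ is drawn uniformly from $\{+1,-1\}^n$ and we observe
\begin{equation}
\bY=\frac{\lambda}{n}\bx\bx^\sT+\bW .
\end{equation}
Here $\bW$ is an independent GOE matrix, with variance $1/n$ off the diagonal and $2/n$ on it. The Bayes estimator of $\bx\bx^\sT$ is $\XB=\E[\bx\bx^\sT\mid\bY]$. It is asymptotically better than the zero matrix exactly when $\lambda>1$ \cite{DAM}. The TAP free energy \cite{TAP} is the function on $[-1,1]^n$ given by
\begin{equation}
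\cF(\bbm)=-\log 2+\frac1n\sum_{i=1}^n\kl(m_i)-\frac{\lambda}{2n}\ip{\bbm}{\bY\bbm}-\frac{\lambda^2}{4}\big(1-Q(\bbm)\big)^2,
\end{equation}
where $Q(\bbm)=\|\bbm\|_2^2/n$ and
\[
\kl(m)=\frac{1+m}{2}\log(1+m)+\frac{1-m}{2}\log(1-m)=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)} .
\]
Its critical points are the solutions in $(-1,1)^n$ of the TAP equations
\begin{equation}\label{eq:TAP}
\arctanh(\bbm)=\lambda\bY\bbm-\lambda^2\big(1-Q(\bbm)\big)\bbm .
\end{equation}
The origin is always a solution. We call $\cF(\bzero)=-\log2-\lambda^2/4$ the paramagnetic level.

Fan, Mei and Montanari \cite[Theorem 1.2]{FMM} proved that, for $\lambda$ larger than an unspecified constant, every critical point with $\cF(\bbm)\le-\lambda^2/3$ satisfies $\bbm\bbm^\sT\approx\XB$. Celentano, Fan and Mei \cite{CFM} proved that a \emph{local} minimizer with this property exists for every $\lambda>1$. They showed that it is the global minimizer for large $\lambda$, and reduced the same claim for all $\lambda>1$ to a numerical conjecture.

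\subsection{Bayes estimation for every $\lambda>1$}

Our main result removes the restriction on $\lambda$ and raises the energy threshold to its optimal value.

\begin{theorem}\label{thm:main}
Fix any $\lambda>1$, and let
\[
\cC_n=\big\{\bbm\in(-1,1)^n\setminus\{\bzero\}:\ \nabla\cF(\bbm)=\bzero,\ \cF(\bbm)\le\cF(\bzero)\big\}.
\]
With high probability, $\cC_n$ consists of exactly two points $\pm\bbm_\star$, and these are the only global minimizers of $\cF$ on $[-1,1]^n$. Moreover, with the convention $\sup\emptyset=0$,
\begin{equation}\label{eq:bayes}
\lim_{n\to\infty}\E\Big[\sup_{\bbm\in\cC_n}\frac1{n^2}\big\|\bbm\bbm^\sT-\XB\big\|_F^2\Big]=0 .
\end{equation}
\end{theorem}

\begin{remark}
Every sublevel set at a level $\ge\cF(\bzero)$ contains the uninformative critical point $\bzero$. Hence $\{\cF<\cF(\bzero)\}$ is the largest sublevel set in which all critical points are Bayes optimal. For $\lambda\ge3$ it contains the set $\{\cF\le-\lambda^2/3\}$ studied in \cite{FMM,CFM}.
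\end{remark}

The sharp threshold is useful because it is easy to reach. Consider natural gradient descent with step size $h$,
\begin{equation}\label{eq:NGD}
\bbm^k=\tanh(\bz^k),\qquad \bz^{k+1}=\bz^k-hn\nabla\cF(\bbm^k),
\end{equation}
and let $\bv$ be a top eigenvector of $\bY$ with $\|\bv\|_2^2=n$.

\begin{corollary}\label{cor:NGD}
Fix $\lambda>1$ and $0<h\le(1+3\lambda+\lambda^2)^{-1}$. With high probability, for every $\bz^0$ with $\cF(\bbm^0)<\cF(\bzero)$, the iterates \eqref{eq:NGD} converge to $\bbm_\star$ or to $-\bbm_\star$ as $k\to\infty$. For each sufficiently small constant $\alpha>0$, the initialization $\bz^0=\alpha\bv$ meets this condition with high probability.
\end{corollary}

Whether a generic descent method finds the TAP minimizer was asked in \cite{FMM}. The answer in \cite{CFM} needs either large $\lambda$, or a preliminary run of approximate message passing (AMP) and the conjecture mentioned above. Unlike \cite{CFM}, we claim no rate of convergence.

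The proof of Theorem \ref{thm:main} starts from the Kac--Rice computation of \cite{FMM}, which bounds the number of critical points by a functional $S(\rho)$ of the empirical law $\rho$ of the fields $x_i\arctanh(m_i)$. In \cite{FMM}, a large $\lambda$ confines low-energy critical points to a region where the bound can be analyzed perturbatively. For general $\lambda$ we have to control $S$ globally. We first resample the signs of the fields so that their law has the Nishimori symmetry. This changes $S$ by an amount that can be compared with the energy, and it excludes low-energy critical points whose overlap with $\bx$ is small (Lemma \ref{lem:sign}). The other critical points are excluded by changes of variables in the field, which reduce $S$ to one-dimensional Gaussian integrals (Section \ref{sec:positive}).

\subsection{Notations}

Scalar functions act on vectors coordinatewise. ``With high probability'' means with probability tending to one as $n\to\infty$, with $\lambda$ fixed. We write $H(\cdot|\cdot)$ for relative entropy, $\phi_{\mu,\gamma}$ for the density of $\cN(\mu,\gamma)$, and $G$ for a standard Gaussian variable. Decimal constants in inequalities are rounded in the safe direction.

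\section{Related literature}

The Bayes risk of $\mathbb{Z}_2$ synchronization was determined in \cite{DAM}, and AMP with a spectral initialization attains it \cite{MV}. The works closest to ours are \cite{FMM,CFM}. We use the Kac--Rice and determinant estimates of the first and the local uniqueness theorem of the second. Celentano \cite{Cel} gave another proof of local convexity near the AMP iterates, and Li \cite{Li} recently used this local theory to sample from the posterior for all $\lambda>1$. These results concern a neighborhood of the Bayes solution. For the linear model with a spherical prior, Liu and Yu \cite{LY} identify the global TAP optimizer with the posterior mean at all temperatures, by comparison with a quadratic functional.

The counting of TAP solutions in the Sherrington--Kirkpatrick model goes back to Bray and Moore \cite{BM}. Their formula contains the determinant parameter that we call $b$. It is set to zero in the statement of \cite[Theorem 1.1]{FMM}, but we need to keep it. Sharp asymptotics for the determinant are proved in \cite{BCG}. The substitution $z\mapsto z+b\tanh z$, and the idea of relating the complexity to a free energy, come from the physics computations \cite{BM,CGPM}. See \cite{Bou} for rigorous results in this direction for the generalized TAP free energy. The symmetry used in Lemma \ref{lem:sign} is that of \cite{Nish}.

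\section{Proof of Theorem \ref{thm:main}}

By symmetry under coordinate sign changes, we may take $\bx=\ones$ when studying the critical points of $\cF$.

\subsection{Kac--Rice bound}

Let $\rho\ne\delta_0$ be a probability measure on $\R$ with finite second moment, and let $\E_\rho$ denote expectation over $z\sim\rho$. Throughout, $m=\tanh z$ and $f=1-m^2$ are functions of $z$. Define
\begin{equation}\label{eq:stats}
\begin{gathered}
q=\E_\rho m^2,\qquad \vphi=\E_\rho m,\qquad a=\E_\rho [zm],\qquad \gamma=\lambda^2q,\qquad \mu=\lambda^2\vphi,\qquad L=\lambda^2(1-q),\\
t=\frac{a-\mu\vphi-Lq}{2q},\qquad X=L+t,\qquad \Psi=\E_\rho\log\cosh z-\frac a2-\frac{\gamma q}{4}.
\end{gathered}
\end{equation}
For $\bbm\in(-1,1)^n$, let $\rho_{\bbm}$ be the empirical law of the coordinates of $\arctanh(\bbm)$. Take the inner product of \eqref{eq:TAP} with $\bbm$ and use $\kl(m)=zm-\log\cosh z$. This shows that at a critical point $\bbm\neq\bzero$, with $\rho=\rho_{\bbm}$,
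\begin{equation}\label{eq:atcrit}
\cF(\bzero)-\cF(\bbm)=\Psi,\qquad \frac{\lambda}{2n}\ip{\bbm}{\bW\bbm}=qX .
\end{equation}
The complexity functional is
\begin{equation}\label{eq:S}
S(\rho)=\frac{t^2}{\lambda^2}+\inf_{b\ge0}D(b)-H\big(\rho\,|\,\cN(\mu,\gamma)\big),\qquad
D(b)=\frac{b^2}{2\lambda^2}+\E_\rho\big[\log(1+bf)-bf\big].
\end{equation}
For $R,\delta>0$, the set $\cP_{R,\delta}=\{\rho:\E_\rho z^2\le R,\ q\ge\delta\}$ is weakly compact, and all quantities in \eqref{eq:stats} are continuous on it. Let $\Crit_n(A)$ be the number of critical points with $\rho_{\bbm}\in A$. The following bound is derived from \cite{FMM} in Appendix \ref{app:KR}.

\begin{proposition}\label{prop:KR}
The functional $S$ is upper semicontinuous on $\cP_{R,\delta}$. For every closed $A\subseteq\cP_{R,\delta}$,
\[
\limsup_{n\to\infty}n^{-1}\log\E[\Crit_n(A)]\le\sup_{\rho\in A}S(\rho).
\]
\end{proposition}

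\subsection{Localization of critical points}

We use two facts from \cite{DAM}. For $\lambda>1$, the equation $q=\E\tanh^2(\lambda^2q+\lambda\sqrt q\,G)$ has a unique positive solution $q_\star$. Furthermore,
\begin{equation}\label{eq:MMSE}
\lim_{n\to\infty}n^{-2}\,\E\|\XB-\bx\bx^\sT\|_F^2=1-q_\star^2 .
\end{equation}
The core of the paper is the following deterministic statement, proved in Section \ref{sec:core}.

\begin{proposition}\label{prop:core}
Let $\lambda>1$. Suppose that $\rho$ satisfies $\vphi\ge0$, $\Psi\ge0$, $S(\rho)\ge0$, and
\begin{equation}\label{eq:Xbound}
X\le\min\{\lambda,\ 0.8\,\lambda^2/\sqrt\gamma\}.
\end{equation}
Then $q=\vphi=q_\star$.
\end{proposition}

Condition \eqref{eq:Xbound} is supplied by a standard estimate.

\begin{lemma}\label{lem:SF}
For every $\iota>0$, with high probability all $\bbm\in[-1,1]^n$ satisfy
\[
\frac1{2n}\ip{\bbm}{\bW\bbm}\le\min\big\{Q(\bbm),\ 0.8\sqrt{Q(\bbm)}\big\}+\iota .
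\]
\end{lemma}
\begin{proof}
The first bound follows from $\|\bW\|_\op\to2$. On the sphere $Q=q$, the increments of $\ip{\bbm}{\bW\bbm}/2$ have variance at most $q\|\bbm-\bbm'\|_2^2$. By the Sudakov--Fernique inequality, its expected maximum over the part of this sphere inside the cube is at most $n\sqrt q\,\E|G|\le0.8\,n\sqrt q$. Apply Gaussian concentration for $q$ in a fine finite grid, and shrink a general $\bbm$ to the nearest smaller grid sphere.
\end{proof}

The Kac--Rice bound does not cover a neighborhood of the origin, where the Hessian of $\cF$ is asymptotically degenerate. We treat this region directly in Appendix \ref{app:origin}.

\begin{lemma}\label{lem:origin}
Let $\lambda>1$.
\begin{itemize}
\item[(a)] There is $\delta>0$ such that, with high probability, every critical point with $0<Q(\bbm)<\delta$ has $\cF(\bbm)>\cF(\bzero)$.
\item[(b)] For each sufficiently small $\alpha>0$, with high probability $\cF(\tanh(\alpha\bv))<\cF(\bzero)$.
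\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:NGD}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\kl'$ diverges at $\pm1$, global minimizers of $\cF$ are interior critical points. By Lemma \ref{lem:origin}, with high probability they belong to $\cC_n$, and $\cC_n$ coincides with the compact set $\cC_n'=\cC_n\cap\{Q\ge\delta\}$. If $\|\bW\|_\op\le3$, then \eqref{eq:TAP} gives $\rho_{\bbm}\in\cP_{R,\delta}$ for all $\bbm\in\cC_n'$, with $R=(2\lambda^2+3\lambda)^2$.

Fix $\eps>0$. For $\iota\ge0$, let $A_\iota$ be the set of $\rho\in\cP_{R,\delta}$ such that
\[
\vphi\ge0,\qquad \Psi\ge0,\qquad X\le\min\{\lambda,0.8\lambda^2/\sqrt\gamma\}+\iota,\qquad |q-q_\star|+|\vphi-q_\star|\ge\eps .
\]
The compact sets $A_\iota\cap\{S\ge0\}$ decrease as $\iota\downarrow0$, and their intersection is empty by Proposition \ref{prop:core}. Hence $\sup_{A_\iota}S<0$ for some $\iota>0$. By Proposition \ref{prop:KR} and Markov's inequality, $\Crit_n(A_\iota)=0$ with high probability. Combine this with \eqref{eq:atcrit}, Lemma \ref{lem:SF}, and the symmetry $\bbm\mapsto-\bbm$. We find that, with high probability,
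\begin{equation}\label{eq:local}
|Q(\bbm)-q_\star|+\big|\,n^{-1}|\ip{\bx}{\bbm}|-q_\star\big|<\eps\qquad\text{for all }\bbm\in\cC_n .
\end{equation}

We now return to a uniformly random $\bx$ and argue as in \cite[Section 5.2]{FMM}. Choose, measurably in $\bY$, a point $\widehat\bbm\in\cC_n'$ that maximizes $\|\bbm\bbm^\sT-\XB\|_F$, with $\widehat\bbm=\bzero$ if $\cC'_n$ is empty. By \eqref{eq:local}, $n^{-2}\E\|\widehat\bbm\widehat\bbm^\sT-\bx\bx^\sT\|_F^2\to1-q_\star^2$. Pythagoras's theorem and \eqref{eq:MMSE} give $n^{-2}\E\|\widehat\bbm\widehat\bbm^\sT-\XB\|_F^2\to0$. This proves \eqref{eq:bayes}, since the supremum there is at most $4$.

Finally, \cite[Theorem 2.1(a)]{CFM} states that for $\lambda>1$ and any sufficiently small constant $\iota>0$, with high probability there is exactly one critical point, up to sign, with $n^{-2}\|\bbm\bbm^\sT-\XB\|_F^2<\iota$. Hence $\cC_n=\{\pm\bbm_\star\}$ with high probability. As $\cF$ is even, both points are global minimizers.
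\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NGD}]
Let $\Phi(\bbm)=\sum_i\kl(m_i)$, so that $\nabla^2\Phi\succeq\id$ and $\bz^k=\nabla\Phi(\bbm^k)$. If $\|\bW\|_\op\le3$, then $n\nabla^2\cF\preceq h^{-1}\nabla^2\Phi$. Let $D_\Phi$ be the Bregman divergence of $\Phi$. The usual descent argument for relatively smooth functions \cite{LFN} gives
\begin{align*}
n\cF(\bbm^{k+1})-n\cF(\bbm^k)&\le h^{-1}\big[D_\Phi(\bbm^{k+1},\bbm^k)-\ip{\bz^{k+1}-\bz^k}{\bbm^{k+1}-\bbm^k}\big]\\
&=-h^{-1}D_\Phi(\bbm^k,\bbm^{k+1})\le-\frac{1}{2h}\|\bbm^{k+1}-\bbm^k\|_2^2 .
\end{align*}
Thus $\bbm^{k+1}-\bbm^k\to\bzero$. The sequence $\bz^k$ is bounded, because $\bz^{k+1}-(1-h)\bz^k$ is bounded. Every limit point of $\bbm^k$ is therefore an interior critical point with $\cF<\cF(\bzero)$, and equals $\pm\bbm_\star$. Since the increments vanish, the sequence converges. The last claim is Lemma \ref{lem:origin}(b).
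\end{proof}

\section{Proof of Proposition \ref{prop:core}}\label{sec:core}

Throughout this section $\rho$ satisfies the hypotheses of Proposition \ref{prop:core}. In particular it has a density with finite entropy. Set
\[
\sigma=\sqrt\gamma,\qquad \tau=\frac{\vphi}{q}=\frac\mu\gamma,\qquad u=\tau^2,\qquad c=u\gamma,\qquad K=\frac aq-1,\qquad B=\frac{\gamma-c}{2}-t .
\]
The definitions imply
\begin{equation}\label{eq:identities}
K=L-1+2t+c,\qquad \lambda^2=L+\gamma=1+K+2B,\qquad a=\gamma-2qB .
\end{equation}
We have $\Psi=a/2-\E_\rho\kl(m)-\gamma q/4$, and $\E_\rho\kl(m)\ge q/2+q^2/12+q^3/30$ by Jensen's inequality. So $\Psi\ge0$ gives
\begin{equation}\label{eq:K}
K\ge\frac\gamma2+\frac q6+\frac{q^2}{15}.
\end{equation}

We will repeatedly use the following classical fact. If $k\ge 0$ is even and decreasing on $[0,\infty)$, then $\E k(x+\sigma G)$ is decreasing in $x\ge0$. In particular, if $g$ is odd and $g'$ is such a function, then integrating over $x\in[0,\mu]$ yields
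\begin{equation}\label{eq:unimodal}
\E\, g(\mu+\sigma G)\ge\mu\,\E\, g'(\mu+\sigma G).
\end{equation}

\subsection{Resampling the signs, and the case $t\le0$}

\begin{lemma}\label{lem:transport}
For any law $\rho$ with finite entropy and second moment, and any $b\ge0$,
\[
S(\rho)\le\frac{(t+b)^2}{\lambda^2}-H\big(\mathrm{Law}_\rho(z+bm)\,|\,\cN(\mu,\gamma)\big).
\]
\end{lemma}
\begin{proof}
The map $z\mapsto z+bm$ is increasing with derivative $1+bf$, and $\E_\rho[(z-\mu)m]=q(L+2t)$. Hence
\begin{align*}
H\big(\rho\,|\,\cN(\mu,\gamma)\big)-H\big(\mathrm{Law}_\rho(z+bm)\,|\,\cN(\mu,\gamma)\big)
&=\E_\rho\log(1+bf)-\frac{2bq(L+2t)+b^2q}{2\gamma}\\
&=D(b)-\frac{2bt+b^2}{\lambda^2}.
\end{align*}
Substitute this into \eqref{eq:S}.
\end{proof}

The next lemma is the main use of the energy constraint. Let $\ell(w)=-\log(1-w)-w$.

\begin{lemma}\label{lem:sign}
Suppose that $u\le1$ and $w:=c(1-u)<1$. Then, for every $\beta\ge-B$,
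\begin{equation}\label{eq:sign}
\big(q+w(1-q)\big)(B-\beta)^2+2\beta(wL-\beta)+wK(L-1-uK)\le\lambda^2\ell(w).
\end{equation}
\end{lemma}
\begin{proof}
Write $\rho=(1+\omega)\bar\rho$, where $\bar\rho$ is symmetric and $\omega:\R\to[-1,1]$ is odd. Then $\E_{\bar\rho}[\omega m]=\tau q$ and
\[
H\big(\rho\,|\,\cN(\mu,\gamma)\big)=H\big(\bar\rho\,|\,\cN(0,\gamma)\big)-P+\frac c2,\qquad P:=\E_{\bar\rho}[\tau z\omega-\kl(\omega)] .
\]
We compare $\rho$ with $\rho_1=(1+m)\bar\rho$. Even functions have the same mean under $\rho$, $\bar\rho$ and $\rho_1$, so $q,a,\gamma,D$ are unchanged. For $\rho_1$, the quantities $\mu,c,t,P$ become $\gamma,\gamma,-B,\E_\rho\log\cosh z$. Subtracting the two values of \eqref{eq:S} gives
\begin{equation}\label{eq:difference}
S(\rho)-S(\rho_1)=P-\E_\rho\log\cosh z+\frac{(1-u)a}{2}+\frac{(1-u)^2\gamma q}{4}.
\end{equation}

We first bound $P$. Since $\kl$ and $\log\cosh$ are convex conjugates, for every $\eta\in\R$,
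\[
P\le\E_\rho\log\cosh\big(\tau(z+\eta m)\big)-u\eta q .
\]
The function $(y^2/2-\log\cosh y)/y^4$ decreases in $|y|$. This follows from the product formula for $\cosh$, because $(x-\log(1+x))/x^2$ decreases in $x>0$. Therefore
\[
\log\cosh(\tau y)\le u(1-u)\,y^2/2+u^2\log\cosh y .
\]
Also $\log\cosh(z+\eta m)\le\log\cosh z+\eta m^2+\eta^2m^2/2$. Taking $\eta=-(1-u)K$, we obtain
\[
P\le\frac{u(1-u)}{2}\big[\E_\rho z^2-(1-u)qK^2\big]+u^2\,\E_\rho\log\cosh z .
\]
Inserting this into \eqref{eq:difference} gives
\begin{equation}\label{eq:compare}
S(\rho)+(1-u^2)\Psi\le S(\rho_1)+\frac{w}{2\gamma}\big[\E_\rho z^2-a-\gamma q-(1-u)qK^2\big].
\end{equation}

Next apply Lemma \ref{lem:transport} to $\rho_1$ with $b=B+\beta$. Under $\rho_1$, the variable $z+bm$ has mean $a+bq=\gamma-q(B-\beta)$ and variance
\[
\gamma V:=\E_\rho z^2-q(1+K)^2+q(1-q)(\lambda^2-B+\beta)^2 .
\]
Gaussian laws maximize entropy at fixed variance, and $V-1-\log V\ge wV+\log(1-w)$. Hence
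\[
S(\rho_1)\le\frac{\beta^2}{\lambda^2}-\frac{q(B-\beta)^2}{2\lambda^2}-\frac{wV+\log(1-w)}{2}.
\]
When this is substituted into \eqref{eq:compare}, the terms in $\E_\rho z^2$ cancel. The left side of \eqref{eq:compare} is nonnegative, so multiplying by $2\lambda^2$ gives
\[
0\le2\beta^2-q(B-\beta)^2+\lambda^2\ell(w)-w\big[\gamma-\lambda^2-K-uK^2+(1-q)(\lambda^2-B+\beta)^2\big].
\]
By \eqref{eq:identities}, the last bracket equals $K(L-1-uK)+2L\beta+(1-q)(B-\beta)^2$.
\end{proof}

\begin{lemma}\label{lem:negative}
If $t\le0$, then $q=\vphi=q_\star$.
\end{lemma}
\begin{proof}
If $\vphi=0$, then $w=0$ and $B>0$, which contradicts \eqref{eq:sign} with $\beta=0$. So $\vphi>0$. Lemma \ref{lem:transport} with $b=-t$ shows that $y=z+bm$ has law $\cN(\mu,\gamma)$. As a function of $y$, $m$ has derivative $f/(1+bf)$, which decreases in $|y|$. Let $\chi$ be the mean of this derivative. By \eqref{eq:unimodal}, $\vphi\ge\mu\chi$, that is, $\lambda^2\chi\le1$. Gaussian integration by parts gives $\gamma\chi=\E_\rho[(y-\mu)m]=q(L-b)$. Thus
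\[
b=L-\lambda^2\chi=b\,\lambda^2\,\E_\rho\frac{f^2}{1+bf},\qquad\text{while}\qquad \lambda^2\,\E_\rho\frac{f^2}{1+bf}<\lambda^2\chi\le1 .
\]
Hence $b=0$ and $\rho=\cN(\tau\gamma,\gamma)$. For this law $\vphi=\E_\rho[m\tanh(\tau z)]$, so $\E_\rho[m\tanh(\tau z)]/\tau=\E_\rho m^2$. The ratio $\tanh(\tau z)/\tau$ is strictly decreasing in $\tau$ for $z>0$, which forces $\tau=1$. Thus $\vphi=q>0$ and $\rho=\cN(\lambda^2q,\lambda^2q)$, so $q=q_\star$.
\end{proof}

\subsection{Bounds in the case $t>0$}\label{sec:positive}

From now on assume $t>0$. We will reach a contradiction.

Let $d=\gamma-t=\lambda^2-X$. By \eqref{eq:Xbound}, $d\ge\lambda^2-\lambda>0$ and $X^2\le X+d$. With $\xi(d)=\sqrt{d+1/4}-1/2$, this gives
\begin{equation}\label{eq:Lambda}
t<\gamma,\qquad X\le1+\xi(d),\qquad \lambda^2\le\Lambda:=1+d+\xi(d)=(1+\xi(d))^2 .
\end{equation}
From the identity $\Lambda^2=1+4d+2d^2-\xi(d)^4$ and two tangent lines of the concave function $\xi$,
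\begin{equation}\label{eq:Lambdabounds}
\Lambda^2\le1+4d+2d^2,\qquad \Lambda\le1.2042+1.4167\,d,\qquad \Lambda\le\tfrac43(1+d).
\end{equation}

Put $y=z-tm$ and $p(z)=\phi_{\mu,\gamma}(y)$. Since $\de y/\de z=1-tf$, we have $\int p\,(1-tf)\,\de z=1$, whether or not $y$ is monotone. Against even functions, $p$ can be replaced by its even part
\[
\bar p(z)=e^{-c/2}\cosh(\tau y)\,\phi_{0,\gamma}(y).
\]
Take $b=0$ in \eqref{eq:S}, and apply the Gibbs variational principle with the test function $\log(p/\phi_{\mu,\gamma})-tf+U$. For every bounded function $U$ of $z$, this gives
\begin{equation}\label{eq:DV}
0\le S(\rho)\le-\frac{t^2}{2\lambda^2}-\E_\rho U+\log\int p\,e^{-tf+U}\,\de z .
\end{equation}
The next three lemmas correspond to three choices of $U$. They use the elementary inequality
\begin{equation}\label{eq:pade}
e^{-x}\le1-x+\frac{x^2}{2(1+x/3)},\qquad x\ge0 ,
\end{equation}
which follows by multiplying by $1+x/3$ and differentiating twice. Define
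\[
\chi=\int pf\,\de z,\qquad J_0=\int pf^2\,\de z,\qquad \frac1J=\frac1{J_0}+\frac{t}{3\chi},\qquad \zeta=\lambda^2J-1 .
\]
By Jensen's inequality for the probability measure $pf\,\de z/\chi$,
\begin{equation}\label{eq:jensen}
\int\frac{pf^2}{1+tf/3}\,\de z\le J .
\end{equation}

\begin{lemma}\label{lem:T}
Let $T=(1+2t/9)\sqrt{(1-t)_+^2+9\pi\gamma/8}$. Then $\lambda^2\ge T$ and $0\le\zeta\le\Lambda/T-1$.
\end{lemma}
\begin{proof}
With $U=0$, \eqref{eq:DV}--\eqref{eq:jensen} give $0\le t^2(J-\lambda^{-2})/2$, so $\zeta\ge0$. It remains to show $J\le1/T$. Let $a_1=\pi/2$ and $a_2=9\pi/8$. We claim that
\[
\int pf^k\,\de z\le\big((1-t)_+^2+a_k\gamma\big)^{-1/2},\qquad k=1,2 .
\]
This suffices, because $a_1=(2/3)^2a_2$.

The constants are chosen so that $\int f^k\,\de z=\int e^{-a_kz^2/2}\,\de z$. For $t\ge1$, the claim follows from $p\le(2\pi\gamma)^{-1/2}$. For $t<1$, the integral equals $\int\phi_{\mu,\gamma}(y)f^k(1-tf)^{-1}\,\de y$, which increases if $\mu$ is replaced by $0$. As $|y|\ge(1-t)|z|$, it is at most $\int\phi_{0,\gamma}((1-t)z)f^k\,\de z$. Since $z^{-2}\log\cosh z$ decreases, $f^k-e^{-a_kz^2/2}$ changes sign once on $(0,\infty)$, from negative to positive. Its integral against a decreasing weight is therefore nonpositive. So we may replace $f^k$ by $e^{-a_kz^2/2}$, which proves the claim.
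\end{proof}

\begin{lemma}\label{lem:c}
Suppose $t<1$. Let $\theta=\gamma/(1+3\gamma)$ and $\vt=\theta+t/3$. Let $\kappa=1.4-t/(3\gamma)$ if $\gamma\le2$, and $\kappa=1.4$ otherwise. Then
\begin{align}
c&\le\frac{\kappa t^2\zeta}{\vt^2+2\vt(1+\vt)\zeta} &&\text{if }\ \vt\le2\kappa(1-t),\label{eq:ca}\\
c&\le\frac{\kappa t^2}{4\vt(1+\vt)} &&\text{if }\ \vt\le\kappa(1-t).\label{eq:cb}
\end{align}
\end{lemma}
\begin{proof}
Let $\hat\vphi$ and $\hat q$ be the means of $m$ and $m^2$ under the probability measure $p\,(1-tf)\,\de z$, for which $y\sim\cN(\mu,\gamma)$. Take $U=-\nu m$, where $\nu=\tau\eta$ and $0\le\eta\le2(1-t)$. Since $y/m\ge1-t$, we have $|\tau y-\nu'm|\le|\tau y|$ for all $\nu'\in[0,\nu]$. Hence
\[
\cosh(\tau y-\nu m)\le\min\big\{\cosh(\tau y),\ (1+\nu^2m^2/2)\cosh(\tau y)-\nu m\sinh(\tau y)\big\}.
\]
Symmetrize the integral in \eqref{eq:DV} and apply \eqref{eq:pade}. Use the second bound above on the term $1-tf$, and the first bound and \eqref{eq:jensen} on the remaining term. The integral is then at most $1-\nu\hat\vphi+\nu^2\hat q/2+t^2J/2$. By \eqref{eq:unimodal}, $\hat\vphi\ge\mu\chi$. Multiplying \eqref{eq:DV} by $2\lambda^2$ therefore gives
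\begin{equation}\label{eq:nu}
2c\eta(\lambda^2\chi-1)-u\eta^2\lambda^2\hat q\le t^2\zeta .
\end{equation}

We next bound $\chi$ from below. Let $\gamma'=\gamma/(1+2\gamma)$. The ratio $\bar pf/\phi_{0,\gamma'}$ is proportional to
\[
\cosh(\tau y)\cdot e^{tm(z+y)/(2\gamma)}\cdot \big(e^{z^2}f\big),
\]
and each of the three factors increases in $|z|$. Hence the mean of $m^2$ under $\bar pf\,\de z/\chi$, which is $1-J_0/\chi$, is at least $q':=\E\tanh^2(\sqrt{\gamma'}G)$. By Cauchy--Schwarz and integration by parts, $q'\ge\gamma'(1-q')^2\ge\gamma'(1-2q')$. So $q'\ge\gamma/(1+4\gamma)$, and consequently
\[
\chi\ge(1+\theta)J_0,\qquad \lambda^2\chi\ge(1+\vt)\lambda^2J=(1+\vt)(1+\zeta).
\]

To bound $\hat q$, note that $1-\hat q=\chi-tJ_0\ge\chi(1-t/(1+\theta))$. Thus $\lambda^2(1-\hat q)\ge1+\theta-t$, and \eqref{eq:Lambda} gives $\lambda^2\hat q\le\gamma+\xi(d)-\theta$. Moreover $\xi(\gamma)\le\theta+0.4\gamma$. Indeed, since $\xi+\xi^2=\gamma$, this is equivalent to $0.16x^3-1.16x^2+3.2x-1\ge0$ at $x=1+3\gamma$, and this cubic is increasing and positive at $x=1$. For $\gamma\le2$ we also have $\xi(d)\le\xi(\gamma)-t/3$. In all cases $\lambda^2\hat q\le\kappa\gamma$.

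Now \eqref{eq:nu} becomes $c\,[2\eta(\vt+(1+\vt)\zeta)-\kappa\eta^2]\le t^2\zeta$. The choice $\eta=\vt/\kappa$ gives \eqref{eq:ca}. The choice $\eta=2\vt/\kappa$ gives \eqref{eq:cb} when $\zeta>0$. When $\zeta=0$, \eqref{eq:cb} follows from \eqref{eq:ca}.
\end{proof}

If $\gamma>2$ and $t\le1/2$, then $2/7+t/3\le\vt\le1/2$, and \eqref{eq:cb} gives $c\le0.134$. We record that
\begin{equation}\label{eq:smallt}
\gamma>2\ \text{ and }\ t\le1/2\quad\Longrightarrow\quad c<1/6 .
\end{equation}

For the last lemma, fix $\gamma$ and define, for $t\in[0,\gamma]$,
\[
\tilde t=t-\frac{t^2}{2\gamma},\qquad \Gamma(t)=\frac{0.8}{\sigma}+\frac{0.532\,\sigma\,e^{-t/\gamma}}{1+2\tilde t/9},\qquad M(c)=\max\{e^{-c/2},\,e^{-0.32-0.18c}\}.
\]
Since $\tilde t$ is increasing and concave in $t$, the function $\Gamma$ is decreasing and log-convex. So is $M$.

\begin{lemma}\label{lem:flat}
We have $e^{-\min(c,1)/2}\,\Gamma(t)\ge1+t^2/(4\gamma)$. If $\gamma\ge6$ and $t\le0.8\sigma$, then also $M(c)\Gamma(t)\ge0.98$.
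\end{lemma}
\begin{proof}
Take $U=-\alpha m^2$ with $\alpha=t^2/(2\gamma)$. Then \eqref{eq:DV} reads $e^\alpha\le\int p\,e^{-\tilde tf}\,\de z$. We have $\int p(1-\tilde tf)\,\de z=1+\alpha\chi$ and $\tilde t^2/2\le\alpha\gamma e^{-t/\gamma}$. By \eqref{eq:pade},
\begin{equation}\label{eq:flat}
1+\frac{t^2}{4\gamma}\le\frac{e^\alpha-1}{\alpha}\le\int\bar p\,k\,\de z,\qquad k:=f+\frac{\gamma e^{-t/\gamma}f^2}{1+\tilde tf/3}.
\end{equation}
Jensen's inequality, with $\int f\,\de z=2$ and $\int f^2\,\de z=4/3$, gives $(2\pi\gamma)^{-1/2}\int k\,\de z\le\Gamma(t)$. With $x=|y|/\sigma$,
\[
\sqrt{2\pi\gamma}\,\bar p=\tfrac12\big(e^{-(x-\sqrt c)^2/2}+e^{-(x+\sqrt c)^2/2}\big)\le e^{-c/2+(c-1)x^2/2}.
\]
If $c\le1$ or $x\le1$, the right side is at most $e^{-\min(c,1)/2}$. Otherwise the middle expression is at most $(1+e^{-2})/2<e^{-1/2}$. This proves the first claim.

If $t\le0.8\sigma$ and $|z|\le0.8\sigma$, then $x\le0.8$, so $\sqrt{2\pi\gamma}\,\bar p\le M(c)$. For $\gamma\ge6$, the region $|z|>0.8\sigma$ contributes at most $4e^{-1.6\sigma}(1+4\gamma e^{-1.6\sigma})/\sqrt{2\pi\gamma}<0.02$ to the integral in \eqref{eq:flat}. This proves the second claim.
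\end{proof}

\subsection{Exclusion of the case $t>0$}

We distinguish three ranges of $\gamma$. In the first two, the bounds of Section \ref{sec:positive} force $t$ and $c$ to be small, and then Lemma \ref{lem:sign} is violated. In the third, \eqref{eq:K} forces $c$ to be large, and then Lemma \ref{lem:flat} is violated.

\medskip\noindent
{\bf Step 1. The range $\gamma\le2$: bounds on $t$ and $u$.}
Let $r=2t/\gamma$. We show that
\begin{equation}\label{eq:boxes}
(r\le0.6\ \text{ and }\ u\le0.082)\qquad\text{or}\qquad(r\le0.7\ \text{ and }\ u\le0.053).
\end{equation}
At fixed $\gamma$, the ratio $\Lambda/T$ decreases in $t$. Indeed, let $x=(1-t)_+$, so that $x\le1$ and $x\le x^2+\gamma$. Then
\[
-\partial_t\log\Lambda=\frac{2}{1+2d+\xi(d)}\ge\frac{2}{1+3\gamma}\ge\frac{x}{x^2+9\pi\gamma/8}\ge-\partial_t\log T .
\]
Expanding $T^2$ and using the first two bounds in \eqref{eq:Lambdabounds}, we obtain
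\begin{align*}
r=0.7:&& T^2&\ge1+2.989\gamma+0.569\gamma^2+0.036\gamma^3,\\
&&\Lambda^2&\le\min\{1+2.6\gamma+0.845\gamma^2,\ 1.451+2.218\gamma+0.849\gamma^2\};\\
r=0.6:&& (1+0.03\gamma)^2T^2&\ge1+3.127\gamma+0.666\gamma^2+0.044\gamma^3,\\
&&\Lambda^2&\le\min\{1+2.8\gamma+0.98\gamma^2,\ 1.451+2.389\gamma+0.984\gamma^2\}.
\end{align*}
In both cases the cubic exceeds the first quadratic on $(0,1]$. It exceeds the second on $[1,2]$, where the difference is concave and is positive at both endpoints. By Lemma \ref{lem:T}, it follows that $r<0.7$, and that $\zeta\le0.03\gamma$ if $r\ge0.6$.

Now $\kappa=1.4-r/6$, and Lemma \ref{lem:c} gives
\[
u\le\frac{\kappa r^2}{16\,\vt(1+\vt)/\gamma}\quad(r\le0.6),\qquad\quad
u\le\frac{1.3\,r^2/4}{(\vt/\gamma)^2/0.03+2\vt(1+\vt)/\gamma}\quad(0.6\le r\le0.7).
\]
Its hypotheses hold because $t\le r$ and $\vt\le2/7+r/3$. At fixed $r$, the ratio $\vt/\gamma=(1+3\gamma)^{-1}+r/6$ decreases in $\gamma$. So does $\vt(1+\vt)/\gamma$, whose derivative is $[(1+r/6+t)^2-3(1+2\vt)]/(1+3\gamma)^2<0$. Both bounds are therefore largest at $\gamma=2$, where $\vt=2/7+r/3$, and there they increase in $r$. Evaluating them gives \eqref{eq:boxes}, and also $u\le0.063$ when $r\le0.5$.

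\medskip\noindent
{\bf Step 2. The range $\gamma\le2$: $L\ge1$.}
Suppose first that $0.5\le r\le0.7$. Then
\[
T^2\ge1+\Big(\frac{9\pi}{8}-\frac{7r}{9}\Big)\gamma+\Big(\frac{\pi r}{4}+0.04r^2\Big)\gamma^2+0.064r^2\gamma^3 .
\]
For $\gamma\le1$, this is at least $1+2.98\gamma+0.4\gamma^2\ge(1+\gamma)^2$. For $1\le\gamma\le2$ it increases in $r$, and at $r=0.5$ it exceeds $(1+\gamma)^2$ by at least $\gamma(1.145-0.598\gamma+0.016\gamma^2)>0$. Thus $L=\lambda^2-\gamma\ge T-\gamma\ge1$.

Suppose next that $r\le0.5$ and $L<1$. Then $K<\gamma(r+u)\le0.563\gamma$ by \eqref{eq:identities}. On the other hand $q>\gamma x$, where $x=1/(1+\gamma)\in[1/3,1)$. So \eqref{eq:K} gives $K\ge\gamma\,[1/2+x/6+x(1-x)/15]\ge0.57\gamma$, a contradiction.

\medskip\noindent
{\bf Step 3. The range $\gamma\le2$: conclusion.}
Let $s=r+u$ and $v=u(1-u)$. Then $B=\gamma(1-s)/2$, $w=\gamma v\le0.151$, and $K=\gamma s+L-1$. We have
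\[
\ell(w)\le\frac{w^2}{2}+\frac{w^3}{3(1-w)}\le0.56w^2 .
\]
Since $L\ge1$ and $\gamma s\ge w$,
\[
wK(L-1-uK)\ge-wu\gamma^2s^2+(1-2u)w\gamma s\,(L-1)\ge-wu\gamma^2s^2+(L-1)\ell(w).
\]
Hence, for $\beta\ge0$, Lemma \ref{lem:sign} implies
\[
q(B-\beta)^2+2\beta(w-\beta)\le wu\gamma^2s^2+(1+\gamma)\ell(w).
\]
Also $q\ge\gamma/\Lambda_1$, where $\Lambda_1=\frac43(1+\gamma-r\gamma/2)$. Take $\beta=w/2$ if $\gamma\le1$, and $\beta=0$ if $1\le\gamma\le2$. Dividing by $\gamma^3/4$, we obtain
\begin{align}
(1-s-v)^2&\le\Lambda_1\big[4vus^2+2v^2+3v^3\big] &&(\gamma\le1),\label{eq:small}\\
(1-s)^2&\le\Lambda_1\big[4vus^2+2.24\,v^2(1+1/\gamma)\big] &&(1\le\gamma\le2).\label{eq:medium}
\end{align}
After division by $\Lambda_1$, the left sides decrease and the right sides increase in $r$ and $u$. So it suffices to refute these inequalities at the two corners in \eqref{eq:boxes}. The right side of \eqref{eq:small} increases in $\gamma$, and that of \eqref{eq:medium} is convex in $\gamma$. The following values therefore give the contradiction.
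\begin{center}
\begin{tabular}{c|cc|ccc}
&\multicolumn{2}{c|}{\eqref{eq:small}}&\multicolumn{3}{c}{\eqref{eq:medium}}\\
$(r,u)$&left&right, $\gamma=1$&left&right, $\gamma=1$&right, $\gamma=2$\\\hline
$(0.6,\,0.082)$&$>0.058$&$<0.055$&$>0.101$&$<0.084$&$<0.098$\\
$(0.7,\,0.053)$&$>0.038$&$<0.026$&$>0.061$&$<0.039$&$<0.045$
\end{tabular}
\end{center}

\medskip\noindent
{\bf Step 4. The range $2<\gamma\le6$: bounds on $t$ and $c$.}
We show that
\begin{equation}\label{eq:triangle}
4t+6c\le\gamma+1,\qquad 6c\le\gamma-1 .
\end{equation}
For $t\le1/2$ this follows from \eqref{eq:smallt}. For $t\ge1/2$ it suffices to prove the first inequality. Let $t_1=(\gamma+1)/4$. We claim that
\begin{equation}\label{eq:segment}
e^{(t-t_1)/3}\,\Gamma(t)<1+\frac{0.4t-0.16}{\gamma}\le1+\frac{t^2}{4\gamma}\qquad\text{for all }t\in[1/2,t_1].
\end{equation}
The second inequality is $(t-0.8)^2\ge0$. By convexity, the first needs to be checked only at the endpoints.

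At $t=1/2$, for all $\gamma\ge2$, we have $\tilde t\ge7/16$ and $e^{-t/\gamma}\le1-0.44/\gamma$. Hence
\begin{equation}\label{eq:half}
\Gamma(1/2)\le0.485\,\sigma+0.587/\sigma .
\end{equation}
We must compare the right side with $e^{(\gamma-1)/12}(1+0.04/\gamma)$. At $\gamma=2$, the former is below $1.101$ and the latter is above $1.108$. For $\gamma\ge2$, the logarithmic derivative in $\gamma$ of the former is at most $0.071$, and that of the latter is at least $0.073$. This settles the first endpoint.

At $t=t_1$, we have $\tilde t\ge(7\gamma+5.5)/32$ and $e^{-t/\gamma}\le e^{-1/4}(1-0.23/\gamma)$. Hence
\[
\Gamma(t_1)\le\frac{0.8}{\sigma}+\frac{59.7\sigma-13.7/\sigma}{149.5+7\sigma^2}\le\frac{0.8}{\sigma}+0.25\sigma+0.14<1.1-\frac{0.06}{\sigma^2}.
\]
The middle inequality says that $1.75\sigma^3+0.98\sigma^2-22.325\sigma+20.93+13.7/\sigma\ge0$. This convex function lies above its tangent $1.05-0.83(\sigma-2)$, which is positive for $\sigma\le\sqrt6$. The last inequality holds at $\sigma=\sqrt2$ and $\sigma=\sqrt6$, and hence in between by convexity. This proves \eqref{eq:segment}.

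Now let $t\ge1/2$ be the value attached to $\rho$. By \eqref{eq:half}, $\Gamma(t)\le1.43<e^{1/2}$, so Lemma \ref{lem:flat} gives $c<1$ and $e^{-c/2}\Gamma(t)\ge1+t^2/(4\gamma)$. Since $\Gamma$ decreases, \eqref{eq:segment} at $t_1$ rules out $t\ge t_1$. For $t<t_1$, \eqref{eq:segment} gives $c/2<(t_1-t)/3$, which proves \eqref{eq:triangle}.

\medskip\noindent
{\bf Step 5. The range $2<\gamma\le6$: conclusion.}
By \eqref{eq:triangle}, $c\le5/6$, so $w\le c-c^2/6\le0.72$. Furthermore,
\begin{equation}\label{eq:B0}
B\ge B_0:=\frac{\gamma-1}{4}+c\ge\max\{0.25+c,\ 2.5c\}\ge\max\{0.25+w,\ 2.5w+0.4w^2\}.
\end{equation}
Convexity of $\ell(w)/w^2$ gives $\ell(w)\le\bar\ell:=0.5w^2+0.8w^3$ on $[0,0.72]$. By \eqref{eq:Lambdabounds}, $q\ge1/2$. So Lemma \ref{lem:sign} with $\beta=0$, together with \eqref{eq:identities}, gives
\[
0\ge\tfrac12(1+w)B^2+wK\big((1-u)K-\gamma+2B\big)-(1+K+2B)\bar\ell .
\]
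For $K\ge\gamma/2$, the derivative of the right side in $K$ is at least $w(2B-c)-\bar\ell\ge4w^2-\bar\ell\ge0$. At $K=\gamma/2$, the derivative in $B$ is at least $w\gamma-2\bar\ell\ge0$. By \eqref{eq:K} and \eqref{eq:B0}, we may thus replace $(K,B)$ by $(\gamma/2,B_0)$. Then $(1-u)K-\gamma+2B$ becomes $1.5c-0.5\ge1.5w-0.5$, and
\[
0\ge\tfrac12(1+w)B_0^2-\frac\gamma2\,(0.5w-w^2+0.8w^3)-(1+2B_0)\bar\ell .
\]
The polynomial multiplying $\gamma/2$ is nonnegative, and $\gamma/2\le2B_0+0.5-2w$. Hence $N(B_0)\le0$, where
\[
N(x)=\tfrac12(1+w)x^2-(w-w^2+3.2w^3)x-0.25w+w^2-3.2w^3+1.6w^4 .
\]
The function $N$ increases for $x\ge2.5w$. By \eqref{eq:B0},
\begin{align*}
N(B_0)&\ge N(0.25+w)\ge\tfrac1{32}-\tfrac7{32}w+0.75w^2-2.7w^3 &&(0\le w\le1/6),\\
N(B_0)&\ge N(2.5w+0.4w^2)\ge w\,(-0.25+1.625w+3w^2-6w^3) &&(1/6\le w\le0.72).
\end{align*}
The first cubic is decreasing and equals $1/320$ at $w=1/6$. The second cubic is concave on its interval and positive at both endpoints. So $N(B_0)>0$, a contradiction.

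\medskip\noindent
{\bf Step 6. The range $\gamma>6$.}
Since $\lambda^2=X+\gamma-t$, the second bound in \eqref{eq:Xbound} reads $X(\sigma-0.8)\le0.8(\gamma-t)$. As $t\le X$, this gives $t\le0.8\sigma$. As $\sigma\ge2.4$, it also gives $X-0.8\sigma\le(0.8\sigma-t)/2$. By \eqref{eq:Lambdabounds}, $q\ge0.6$, so \eqref{eq:K} gives $X-1+t+c=K\ge\gamma/2+0.1$. Altogether,
\[
c\ge c_0(t):=\sigma^2/2-1.2\sigma+1.1-t/2 .
\]
If $t\le1/2$, then $c\ge0.9$, contradicting \eqref{eq:smallt}. So $t\in[1/2,0.8\sigma]$, and Lemma \ref{lem:flat} gives $M(c_0(t))\Gamma(t)\ge0.98$. The left side is convex in $t$, so it suffices to refute this at the two endpoints.

By \eqref{eq:half}, $\Gamma(1/2)\le0.583\,\sigma$. At $t=0.8\sigma$, we have
\[
e^{t/\gamma}(1+2\tilde t/9)\ge(1+0.8/\sigma)(0.928+0.177\sigma)\ge1.79,
\]
so $\Gamma(0.8\sigma)\le0.431\,\sigma$. At each endpoint we treat the two branches of $M$ as functions of $\sigma$. The function $\sigma e^{-c_0/2}$ decreases on $[\sqrt6,\infty)$. The function $\sigma e^{-0.18c_0}$ is log-concave. It is maximal where $\sigma(\sigma-1.2)=50/9$ for the first endpoint, and where $\sigma(\sigma-1.6)=50/9$ for the second. Evaluating at these points gives
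\[
M(c_0(1/2))\,\Gamma(1/2)\le\max\{0.91,\,0.93\},\qquad M(c_0(0.8\sigma))\,\Gamma(0.8\sigma)\le\max\{0.97,\,0.83\}.
\]
Both bounds are below $0.98$, a contradiction.

\medskip
Thus $t>0$ is impossible, and Proposition \ref{prop:core} follows from Lemma \ref{lem:negative}.\qed

\appendix

\section{Proof of Proposition \ref{prop:KR}}\label{app:KR}

If $\rho_{\bbm}\in\cP_{R,\delta}$, then $Q(\bbm)\ge\delta$, and $\|\bbm\|_\infty\le1-e^{-n^{2/3}}$ for large $n$. The Kac--Rice inequality \cite[Lemma A.1]{FMM} gives
\[
\E[\Crit_n(A)]\le\int_{\rho_{\bbm}\in A}\E\big[\,|\det(n\nabla^2\cF(\bbm))|\ \big|\ \nabla\cF(\bbm)=\bzero\big]\,p_{\bbm}(\bzero)\,\de\bbm ,
\]
where $p_{\bbm}$ is the density of $n\nabla\cF(\bbm)$. Below, all quantities refer to $\rho=\rho_{\bbm}$, and $\bz=\arctanh(\bbm)$.

Let $\mathcal R(g)=\lambda^2g^2/2+\E_\rho\log(1/f+L-\lambda^2g)$. This function has a critical point at $1-q$. Let $g_0\le1-q$ be its smallest critical point. It is shown in \cite[Section 4]{FMM} that, uniformly over the above $\bbm$, the conditional expectation is at most $\exp(n\mathcal R(g_0)+o(n))$. To be precise, the proofs of Proposition 3.2 and Lemma 4.3 there give this bound with the logarithmic moment of a free convolution in the exponent. The proof of Lemma 4.9 there identifies this moment as $\mathcal R(g_0)$, before bounding it by $\mathcal R(1-q)$ in its last line. See also \cite{BCG}. Since $\mathcal R'$ is concave on $(-\infty,1-q]$ and tends to $-\infty$ at $-\infty$, the point $g_0$ minimizes $\mathcal R$ on this half-line. Substituting $g=1-q-b/\lambda^2$ gives
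\[
\mathcal R(g_0)=\frac{L^2}{2\lambda^2}-\E_\rho\log f+\inf_{b\ge0}D(b).
\]

The vector $n\nabla\cF(\bbm)$ is Gaussian, with mean $\bu=\bz-\mu\ones+L\bbm$ and covariance $\lambda^2(q\id+\bbm\bbm^\sT/n)$. Therefore
\[
p_{\bbm}(\bzero)\le(2\pi\gamma)^{-n/2}\exp\Big\{-\frac{1}{2\gamma}\Big(\|\bu\|_2^2-\frac{\ip{\bu}{\bbm}^2}{2nq}\Big)\Big\}
=\exp\Big\{n\Big(\frac{t^2}{\lambda^2}-\frac{L^2}{2\lambda^2}\Big)\Big\}\prod_{i=1}^n\phi_{\mu,\gamma}(z_i).
\]
The factor $\exp(-n\E_\rho\log f)$ is the Jacobian of $\bbm\mapsto\bz$. Hence $\E[\Crit_n(A)]\le e^{o(n)}\,\E[e^{n\Phi(\rho_n)}\ones\{\rho_n\in A\}]$, where $\rho_n$ is the empirical law of $n$ independent $\cN(0,\lambda^2)$ variables and
\[
\Phi(\rho)=\frac{t^2}{\lambda^2}+\inf_{b\ge0}D(b)+\E_\rho\log\frac{\phi_{\mu,\gamma}(z)}{\phi_{0,\lambda^2}(z)} .
\]
As $\gamma\le\lambda^2$, the lower semicontinuous quantity $\E_\rho z^2$ enters $\Phi$ with a continuous nonpositive coefficient. So $\Phi$ is upper semicontinuous and bounded above on $\cP_{R,\delta}$. The same holds for $S=\Phi-H(\,\cdot\,|\,\cN(0,\lambda^2))$. Set $\Phi=-\infty$ outside $A$. Sanov's theorem and the upper bound in Varadhan's lemma (in the form of \cite[Lemma B.1]{FMM}) complete the proof.\qed

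\section{Proof of Lemma \ref{lem:origin}}\label{app:origin}

In this appendix, $\E_n$ denotes the average over coordinates, and $C$ denotes constants depending only on $\lambda$. Let $\bH=(1+\lambda^2)\id-\lambda\bY$. In probability, the two largest eigenvalues of $\bY$ tend to $\lambda+1/\lambda$ and $2$, and $\ip{\bv}{\bx}^2/n^2\to1-\lambda^{-2}$ \cite{BGN}. By rotational invariance, the component of $\bv$ orthogonal to $\bx$ has a uniformly distributed direction. Hence the even empirical moments of $\bv$ tend to those of $\sqrt{1-\lambda^{-2}}+G/\lambda$, whose fourth moment is $3-2(1-\lambda^{-2})^2<3$. So, with high probability,
\[
\bH\bv=o(1)\bv,\qquad \bH\succeq\tfrac12(\lambda-1)^2\,\id\ \text{ on }\bv^\perp,\qquad \|\bH\|_\op\le C,\qquad \E_nv^4\le3,\qquad \E_nv^{10}\le C .
\]

(a) Let $\bbm$ be a critical point with $0<q=Q(\bbm)\le(\lambda-1)^2/(2\lambda^2)$, and let $\bg=\arctanh(\bbm)-\bbm$. Equation \eqref{eq:TAP} reads
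\[
\bH\bbm+\bg=\lambda^2q\,\bbm .
\]
In particular, $\E_ng^2\le Cq$. Let $\bp$ be the projection of $\bbm$ on $\bv$, so that $|p_i|\le\sqrt q\,|v_i|$. Taking the inner product of the equation with $\bbm-\bp$ gives $\E_n[(m-p)g]\le0$. Consequently,
\[
\Psi+\frac{\lambda^2q^2}{4}=\E_n\Big[\frac{zm}{2}-\kl(m)\Big]\le\E_n\Big[\frac{zm}{2}-\kl(m)-mg+|pg|\Big]
=\E_n\sum_{j\ge2}\frac{|p||m|^{2j-1}-\frac{j+1}{2j}m^{2j}}{2j-1}.
\]
The term $j=2$ is at most $p^4/12$. A term with $j\ge3$ is positive only if $|m|\le2|p|$, so these terms sum to at most $Cp^6$ when $|p|\le1/4$. When $|p|>1/4$, the whole sum is at most $|pg|\le256|p|^5|g|$. By Cauchy--Schwarz and the moment bounds,
\[
\Psi\le-\frac{(\lambda^2-1)q^2}{4}+Cq^3 ,
\]
which is negative for small $q$. The claim follows from \eqref{eq:atcrit}.

(b) For every $\bbm$,
\[
\cF(\bzero)-\cF(\bbm)=\frac{\lambda^2Q(\bbm)^2}{4}-\frac{\ip{\bbm}{\bH\bbm}}{2n}-\E_n\Big[\kl(m)-\frac{m^2}{2}\Big].
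\]
For $\bbm=\tanh(\alpha\bv)$ we have $|m_i-\alpha v_i|\le\alpha^3|v_i|^3$. Hence $Q(\bbm)=\alpha^2+O(\alpha^4)$ and $\ip{\bbm}{\bH\bbm}/n\le C\alpha^6+o(1)$. Also $\kl(m)-m^2/2\le m^4/12+m^6$. The right side above is thus at least $(\lambda^2-1)\alpha^4/4-C\alpha^6-o(1)$, which is positive for small fixed $\alpha$ and large $n$.\qed

\end{document}
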